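\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that random distances reconstruct\\ almost all of a point set in \(\R^d\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes, Petr, Portier, Randall Shaw, and Sergeev proved that if each distance among \(n\) points in \(\R^d\) is revealed independently with probability \(p>n^{-2/(d+4)}\), then with high probability all but \(o(n)\) of the points are determined up to isometry. Benjamini and Tzalik extended this to \(p\gg 1/n\) using Warren's theorem and the epsilon-net theorem.

We give a short self-contained proof of the theorem of Barnes et al., valid for all \(p\gg \log n/n\), which uses only linear algebra and one union bound. The key step is that, on a suitable set containing most of the points, a map that changes \(m\) distances agrees with an isometry at all but \(O(m/n)\) points.
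\end{abstract}

\section{Introduction}

Fix a set \(V\) of \(n\) points in \(\R^d\), and let \(G\) be a random graph on \(V\) distributed as \(G(n,p)\). We are told the length of each edge of \(G\), and would like to recover as much of \(V\) as we can. Call \(U\subseteq V\) \emph{reconstructible} if every map \(f\colon V\to\R^d\) that preserves the lengths of the edges of \(G\) preserves all distances within \(U\). The revealed lengths then determine \(U\) up to isometry. (Some authors consider only injective \(f\); allowing all maps makes the results proved here stronger.) In asymptotic statements, \(d\) is fixed and \(n\to\infty\).

Benjamini and Tzalik \cite{BT} introduced this problem for \(d=1\). Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} found the sharp threshold for reconstructing all of \(V\subset\R\), and showed that \(n-o(n)\) points can be reconstructed with high probability (w.h.p.) once \(pn\to\infty\). They also pointed out an obstacle in higher dimensions. If only two points of \(V\) lie off some hyperplane, then reflecting one of them in it changes just one distance, so some points may have to be given up. This led them to the following question.

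\begin{question}
How large must \(p\) be for a positive proportion of the points of \(V\subset\R^d\) to be reconstructible w.h.p.?
\end{question}

The first bound was obtained by Barnes, Petr, Portier, Randall Shaw, and Sergeev \cite{BPPRS}, through a polluted version of graph bootstrap percolation.

\begin{theorem}\label{thm:barnes}
Put \(\eta(d)=\frac{d+4}{2}-\frac{1}{d+1}\). There is a function \(q(n,d)=n^{-1/\eta(d)+o(1)}\) such that, for \(p\gg q(n,d)\) and any set \(V\) of \(n\) points in \(\R^d\), w.h.p.\ some \(n-o(n)\) points of \(V\) form a reconstructible set.
\end{theorem}

In the 2026 revision of \cite{BT}, Benjamini and Tzalik reached the best possible range.

\begin{theorem}\label{thm:BT}
The conclusion of Theorem~\ref{thm:barnes} holds whenever \(pn\to\infty\).
\end{theorem}

Our aim is a proof of Theorem~\ref{thm:barnes} that is simpler than both of these arguments. We prove it in the following stronger form, where the set to be reconstructed is chosen before any distance is revealed.

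\begin{theorem}\label{thm:main}
Let \(d\geq1\), \(n\geq2\) and \(0<\eps<1\). Every set \(V\) of \(n\) points in \(\R^d\) has a subset \(U\) of size at least \((1-\eps)n\) that is reconstructible with probability at least \(1-1/n\) whenever
\[
p\geq \frac{24(d+1)^4}{\eps^2}\cdot\frac{\log n}{n}.
\]
\end{theorem}

Since \(\eta(d)\geq2\), the hypothesis of Theorem~\ref{thm:barnes} gives \(pn/\log n\to\infty\). We may therefore apply Theorem~\ref{thm:main} with \(\eps=5(d+1)^2\sqrt{\log n/(pn)}=o(1)\), and Theorem~\ref{thm:barnes} follows.

Finer results are known in two special cases. On the line, Montgomery, Nenadov, Portier, and Szab\'o \cite{MNPS} allow the points to be chosen after the graph, and Zakharov \cite{Z} treats \(p=\lambda/n\) for every \(\lambda>1\). For generic point sets in \(\R^d\), Lew, Nevo, Peled, and Raz \cite{LNPR} found the sharp threshold for reconstructing every point.

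\subsection{Proof outline}

All subspaces are affine, and the empty set counts as a subspace of dimension \(-1\). A map \(f\colon U\to\R^d\) \emph{fixes} the point \(u\) if \(f(u)=u\), and \emph{moves} it otherwise. It \emph{distorts} the pair \(uv\) if \(|f(u)-f(v)|\neq|u-v|\). We write \(H_f\) for the graph on \(U\) formed by the distorted pairs. Composing \(f\) with an isometry does not change \(H_f\).

The set \(U\) is reconstructible provided that \(G\) shares an edge with every \(H_f\) that has one. We take \(U\) to be the part of \(V\) in a subspace chosen to exclude the reflection example above, and compare two estimates. First, the maps that move \(b\) points give rise to only \(n^{O(b)}\) graphs \(H_f\). Second, a map that moves at least \(b\) points, whichever isometry it is composed with, distorts \(\Omega(bn)\) pairs. The chance that \(G\) misses all these pairs is \(e^{-\Omega(pbn)}\). When \(p\gg\log n/n\), this outweighs the count for every \(b\).

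The closest earlier argument is that of Benjamini and Tzalik \cite{BT}, and several ingredients appear there. They study the graphs \(H_f\), control them algebraically, pass to a subspace, and use the vertices of low degree in \(H_f\) to compare \(f\) with an isometry. Their comparison holds for every point set, and shows that a map distorting \(m\) pairs agrees with an isometry outside \(O(\sqrt m)\) points. They exclude maps with \(m=\Omega(n^2)\) by means of Warren's theorem, VC-dimension and the epsilon-net theorem. They then treat the remaining maps by a second probabilistic argument, and induct on the dimension.

The new point here is that on \(U\) the bound \(O(\sqrt m)\) improves to \(O(m/n)\), and that only the moved points need be counted as variables. One union bound then covers all maps, so neither the epsilon-net theorem nor a second probabilistic argument is needed. An elementary count due to R\'onyai, Babai, and Ganapathy \cite{RBG} replaces Warren's theorem, and a single extremal choice replaces the induction. Union bounds over the patterns of a family of polynomials are also familiar from work on low-rank matrices, such as \cite{SAJ}.

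Section~\ref{sec:tools} proves two known lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. These two sections are the whole proof. Section~\ref{sec:remarks} contains some remarks. Appendix~\ref{app}, which is not needed for Theorems~\ref{thm:barnes} and~\ref{thm:main}, extends the method to an elementary proof of Theorem~\ref{thm:BT}.

\section{Tools from geometry and linear algebra}\label{sec:tools}

The \emph{bisector} of distinct points \(x,y\in\R^d\) is the hyperplane of points equidistant from them. It contains neither \(x\) nor \(y\), and reflection in it swaps them. Our first lemma is classical.

\begin{lemma}\label{lem:isometry}
If \(S\subset\R^d\) is finite and \(f\colon S\to\R^d\) preserves distances, then there is an isometry \(\varphi\) of \(\R^d\) such that \(\varphi\circ f\) fixes every point of \(S\).
\end{lemma}

\begin{proof}
If \(f\) moves \(s\), then every point fixed by \(f\) lies on the bisector of \(s\) and \(f(s)\). Composing \(f\) with the reflection in this bisector keeps those points fixed, and fixes \(s\) as well. Repeat until no point is moved.
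\end{proof}

The second lemma and its proof are due to R\'onyai, Babai, and Ganapathy \cite{RBG}. A crude form of their bound is enough.

\begin{lemma}\label{lem:patterns}
Let \(P_1,\dots,P_M\) be real polynomials of degree at most \(2\) in \(N\) variables. As \(x\) ranges over \(\R^N\), the set \(\{i:P_i(x)\neq0\}\) takes at most \((2M+1)^N\) values.
\end{lemma}

\begin{proof}
For each value \(I\), choose a point \(x_I\) at which it is taken, and put \(Q_I=\prod_{i\in I}P_i\). Then \(Q_J(x_I)\neq0\) if and only if \(J\subseteq I\). It follows that the \(Q_I\) are linearly independent: given a non-trivial relation, take an inclusion-minimal \(I\) with non-zero coefficient, and evaluate at \(x_I\) to get a contradiction. Each \(Q_I\) has degree at most \(2M\) in every variable, and such polynomials form a space of dimension \((2M+1)^N\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

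Put \(\delta=\eps/(d+1)\) and \(K=8(d+1)/\delta^2\), so that the hypothesis on \(p\) reads \(pn/K\geq3(d+1)\log n\). We begin by choosing \(U\).

\begin{lemma}\label{lem:subspace}
There is a subspace \(\Pi\) such that \(U=V\cap\Pi\) has at least \((1-\eps)n\) points, and every proper subspace of \(\Pi\) misses at least \(\delta n\) points of \(U\).
\end{lemma}

\begin{proof}
Choose \(\Pi\) to minimise \(|V\setminus\Pi|+\delta n\dim\Pi\). Comparison with \(\R^d\) gives \(|V\setminus\Pi|\leq(d+1)\delta n=\eps n\). Comparison with a subspace \(\Pi'\subsetneq\Pi\) gives \(|U\setminus\Pi'|=|V\setminus\Pi'|-|V\setminus\Pi|\geq\delta n\).
\end{proof}

Fix this \(\Pi\) and \(U\). The next lemma is the key step.

\begin{lemma}\label{lem:moved}
If \(f\colon U\to\R^d\) distorts exactly \(m\) pairs, then there is an isometry \(\varphi\) of \(\R^d\) such that \(\varphi\circ f\) moves at most \(Km/n\) points.
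\end{lemma}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:moved}]
If \(U\) is not reconstructible, then some map \(f\colon U\to\R^d\) distorts at least one pair but no edge of \(G\). By Lemma~\ref{lem:moved}, we may assume that \(f\) moves exactly \(b\) points and distorts at least \(bn/K\) pairs, for some \(b\geq1\).

Given \(b\), there are at most \(n^b\) choices for the set of moved points. Once it is chosen, each of the at most \(\binom n2\) quantities \(|f(u)-f(v)|^2-|u-v|^2\) is a polynomial of degree at most \(2\) in the \(db\) coordinates of the images of the moved points. By Lemma~\ref{lem:patterns}, this leaves at most \(n^{2db}\) possibilities for \(H_f\). A given graph with at least \(bn/K\) edges shares no edge with \(G\) with probability at most \(e^{-pbn/K}\). Hence the probability that \(U\) is not reconstructible is at most
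\[
\sum_{b\geq1}\left(n^{2d+1}e^{-pn/K}\right)^b\leq\sum_{b\geq1}n^{-(d+2)b}\leq\frac1n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moved}]
Call a point of \(U\) \emph{light} if its degree in \(H_f\) is at most \(4m/(\delta n)\). The degrees sum to \(2m\), so at most \(\delta n/2\) points are not light. Let \(S\) be a maximal set of light points that is affinely independent and contains no distorted pair. Let \(B\) be the set of points with a neighbour in \(S\) in the graph \(H_f\). As \(|S|\leq d+1\), we have
\[
\frac{2|B|}{\delta}\leq\frac2\delta\cdot(d+1)\cdot\frac{4m}{\delta n}=\frac{Km}{n}.
\]
By Lemma~\ref{lem:isometry}, we may assume that \(f\) fixes every point of \(S\). We show that it then moves at most \(2|B|/\delta\) points.

If \(S\) spans \(\Pi\), then \(f\) moves only points of \(B\). Indeed, if it moved some \(u\notin B\), then the bisector of \(u\) and \(f(u)\) would contain \(S\), hence \(\Pi\), and hence \(u\) itself.

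If \(S\) does not span \(\Pi\), then by Lemma~\ref{lem:subspace} at least \(\delta n/2\) light points lie outside its affine span. By the maximality of \(S\), they all belong to \(B\). Thus \(2|B|/\delta\geq n\), and the bound is trivial.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The factor \(\log n\) in Theorem~\ref{thm:main} is unavoidable for a set \(U\) chosen in advance. If \(p\leq\frac{\log n}{2n}\), then any fixed set of linear size w.h.p.\ contains an isolated vertex of \(G\), and such a vertex can be placed anywhere.

If every hyperplane misses at least \(\delta n\) points of \(V\), then we may take \(\Pi=\R^d\), and the proof reconstructs all of \(V\). This recovers \cite[Theorem~3]{BT}, although not with the optimal constant obtained there.

Finally, our argument shows that the positions are determined, but gives no efficient way to find them. The percolation argument of \cite{BPPRS} has the advantage of computing the missing distances explicitly.

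\appendix
\section{Appendix: removing the logarithm}\label{app}

Here we prove Theorem~\ref{thm:BT}. We follow the two-stage plan of \cite{BT}, with the next lemma serving for both stages. It is a statement of epsilon-net type, which we prove directly by counting dimensions.

\begin{lemma}\label{lem:sampling}
Let \(P_1,\dots,P_M\) be real polynomials of degree at most \(2\) in \(N\) variables, and suppose that at each point of \(X\subseteq\R^N\) at least \(m\) of them are non-zero. Keep each \(P_i\) independently with probability \(p\). Then the kept polynomials have a common zero in \(X\) with probability at most \(2^Ne^{-pm/4}\).
\end{lemma}

\begin{proof}
For \(Y\subseteq X\), let \(h_j(Y)\) be the dimension of the space of functions on \(Y\) given by polynomials of degree at most \(j\). Put \(\Phi(Y)=\sum_{j\geq0}2^{-j}h_j(Y)\). Then \(\Phi(Y)\leq\sum_{j\geq0}2^{-j}\binom{N+j}{j}=2^{N+1}\), and \(\Phi(Y)\geq2\) unless \(Y\) is empty.

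Let \(Y_i=\{y\in Y:P_i(y)=0\}\). Given \(j\), choose a set \(T\) of \(h_j(Y)\) points of \(Y\), and polynomials \(Q_t\) of degree at most \(j\) for \(t\in T\), such that \(Q_t\) equals \(1\) at \(t\) and \(0\) on the rest of \(T\). The products \(P_iQ_t\) with \(t\in T\setminus Y_i\) are linearly independent on \(Y\) and vanish on \(Y_i\), so
\[
h_{j+2}(Y_i)\leq h_{j+2}(Y)-|T\setminus Y_i|.
\]
For a uniformly random \(i\), we have \(\mathbb{E}|T\setminus Y_i|\geq h_j(Y)\,m/M\). Summing over \(j\), and noting that \(h_0\) and \(h_1\) cannot increase, we get \(\mathbb{E}\,\Phi(Y_i)\leq\left(1-\frac{m}{4M}\right)\Phi(Y)\).

Now draw \(L\) indices independently and uniformly, where \(L\) is Poisson with mean \(pM\). Let \(Z\) be the set of common zeros in \(X\) of the polynomials drawn. Then
\[
2\,\mathbb{P}(Z\neq\emptyset)\leq\mathbb{E}\,\Phi(Z)\leq2^{N+1}\,\mathbb{E}\left[\left(1-\frac{m}{4M}\right)^L\right]=2^{N+1}e^{-pm/4}.
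\]
Each index is drawn at least once with probability \(1-e^{-p}\leq p\), independently of the others. Keeping more polynomials can only shrink \(Z\), so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BT}]
Let \(\eps=(pn)^{-1/4}=o(1)\), and take \(\delta\), \(K\), \(\Pi\) and \(U\) as in Section~\ref{sec:proof}. Put \(m=\delta n^2/(4K)\). Then \(pm\gg n\), so \(\rho=2^{dn}e^{-pm/4}\) is \(o(2^{-n})\). Call a map \(U\to\R^d\) \emph{compatible} if it distorts no edge of \(G\). Let \(B^*\) be the set of points moved by some compatible map that moves fewer than \(\delta n/4\) points.

Apply Lemma~\ref{lem:sampling} to the polynomials \(|f(u)-f(v)|^2-|u-v|^2\), with \(X\) the set of maps \(f\colon U\to\R^d\) distorting at least \(m\) pairs. With probability at least \(1-\rho\), every compatible map distorts fewer than \(m\) pairs. By Lemma~\ref{lem:moved}, each of them then moves fewer than \(\delta n/4\) points after composition with an isometry, and so \(U\setminus B^*\) is reconstructible.

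It remains to show that w.h.p.\ \(|B^*|<\delta n/4\). If this fails, add the moved sets of the maps defining \(B^*\) one at a time, until their union \(B\) satisfies \(\delta n/4\leq|B|<\delta n/2\). For each \(v\in B\), let \(x_v\neq v\) be its image under one of the maps used. These maps fix \(U\setminus B\), so the polynomial
\[
|x_v-u|^2-|v-u|^2\qquad(v\in B,\ u\in U\setminus B)
\]
vanishes whenever \(uv\) is an edge of \(G\).

Now fix any \(B\subseteq U\) with size in this range. Whenever \(x_v\neq v\), the bisector of \(v\) and \(x_v\) meets \(\Pi\) in a proper subspace, and so misses at least \(\delta n/2\) points of \(U\setminus B\). Thus, if \(x_v\neq v\) for all \(v\in B\), at least \(\delta^2n^2/8\geq m\) of the displayed polynomials are non-zero. By Lemma~\ref{lem:sampling}, this \(B\) can arise as above with probability at most \(\rho\). Hence \(\mathbb{P}(|B^*|\geq\delta n/4)\leq2^n\rho=o(1)\), and w.h.p.\ \(U\setminus B^*\) is a reconstructible set of size \(n-o(n)\).
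\end{proof}

\end{document}
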